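# Non-affine displacements in crystalline solids beyond the harmonic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitting an affine map to the displacements in a region $\Omega$ of a crystal gives a deformation tensor $\mathsf D$ and a residual $\chi$, the non-affine parameter. Their exact statistics have been known only for harmonic solids. We obtain them, in the limit of large $\Omega$, for anharmonic crystals with convex interactions of bounded curvature, at every temperature and in every dimension $d$. For $d\le2$ the limit laws depend only on the isothermal elastic constants. In a triangular or square crystal, $\chi/\langle\chi\rangle$ has the parameter-free density $2e^{1-2x}$ on $x>1/2$. For $d\ge3$, $\chi$ follows the displacement of the central particle. It decouples from $\mathsf D$ precisely when $d\ge2$, although its collective part stays coupled for $d\le3$. In $d=2,3$ the correlations of this part decay with the power $2d+4$. For finite $\Omega$ we bound the error of the harmonic theory, uniformly in the size of $\Omega$.

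## I. Introduction

The local strain in a colloidal crystal, a network or a glass is usually measured by fitting a homogeneous deformation to the displacements around each particle [1]. At non-zero temperature the fit leaves a residual $\chi$ even in a perfect crystal. The statistics of this residual are the background against which defects and plastic events must be identified.

Franzrahe, Nielaba and Sengupta [2] studied $\chi$ in simulations of a harmonic net. Ganguly, Sengupta, Sollich and Rao [3] derived the joint distribution of $\chi$ and $\mathsf D$, and their correlations, for harmonic solids in $d=1,2$. Popli *et al.* [4] extended the calculation to $d=3$ and to lattices with a basis. The field conjugate to $\chi$ was examined further in Ref. [5]. The exact results in these papers all require Gaussian displacements. Ref. [3] also left open how the coupling between $\chi$ and $\mathsf D$ depends on dimension and interactions as the radius $R$ of $\Omega$ grows.

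Here we remove the harmonic approximation for the crystals specified by Eq. (4), and answer that question. Neither the temperature nor the anharmonicity needs to be small. There are three main results.

1. We find the joint law of $\chi$ and $\mathsf D$ as $R\to\infty$ in every dimension, Eqs. (18), (20), (22) and (25).
2. We find the corresponding spatial correlations, Eqs. (26)–(29). These are long ranged in $d=2,3$.
3. For every finite $\Omega$ we bound the distance from the harmonic law of Refs. [3,4], Eq. (15). For smooth interactions the relative error is $O(\sqrt T)$, uniformly in $\Omega$.

The closest mathematical work concerns gradient fields. For scalar fields with convex interactions, Gaussian limits are known for smooth averages [6] and for the height at a site in $d=2$ [7]. The square of the field in $d=3$ is treated in Ref. [8]. Smooth averages of non-convex vector models at low temperature are treated in Ref. [9]. These works do not determine the law of $\chi$, which is quadratic in a vector field and involves every scale from the lattice spacing to $R$.

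Our tools come from that literature: coupling through a common noise [10], the representation of covariances by response functions [6,11], a Neumann series for the averaged propagator [12], and the identification of its limit with the Hessian of the free energy [13]. We derive the vector versions that we need. The new results are those on $\chi$ and $\mathsf D$.

Section II defines the model, and Section III compares it with a harmonic crystal. Sections IV and V give the single point distributions and the correlations. Section VI treats external fields, and Section VII concludes.

## II. Coarse graining and the anharmonic crystal

Take a Bravais lattice with unit cell volume and displacements $u_x\in\mathbb R^d$. Let $\Omega$ contain the $N$ sites with $|x|\le R$, including the centre. As in Refs. [1,3],

$$\chi=\min_{\mathsf D}\sum_{x\in\Omega}|u_x-u_0-\mathsf Dx|^2. \tag{1}$$

Since $\Omega=-\Omega$, the minimiser is $\mathsf D=\sum u_xx^t(\sum xx^t)^{-1}$. Let $u_\Omega$ be the mean displacement in $\Omega$, and put $w=u_0-u_\Omega$. Then

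$$\chi=N|w|^2+\chi^\circ,\qquad \chi^\circ=\sum_{x\in\Omega}|u_x-u_\Omega-\mathsf Dx|^2=u\cdot\mathsf P_Ru . \tag{2}$$

The orthogonal projector $\mathsf P_R$ removes the constant and linear parts of a function on $\Omega$. We call $\chi^\circ$ the collective part of $\chi$.

Choose finitely many bond vectors $b$ that generate the lattice, and write $\nabla u(x)=(u_{x+b}-u_x)_b$. The Fourier symbol $\delta(q)$ of $\nabla$ satisfies $\delta^\dagger\delta=|\delta|^2\mathsf I$, where $|\delta|^2=\sum_b|e^{iq\cdot b}-1|^2$ is comparable to $|q|^2$ in the Brillouin zone. The potential energy is

$$H=\sum_xU(\nabla u(x)),\qquad U\in C^2 . \tag{3}$$

We assume that, for a constant symmetric matrix $A_0$ and numbers $c,\Lambda>0$,

$$A_0\le U''\le\Lambda,\qquad \delta(q)^\dagger A_0\,\delta(q)\ge c\,|\delta(q)|^2 . \tag{4}$$

Thus the crystal is always at least as stiff as some stable harmonic crystal. The ratio $\Lambda/c$ is arbitrary. Examples are:

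- all stable harmonic crystals with interactions of finite range;
- triangular and fcc lattices with bond energy $V(\hat b\cdot(u_{x+b}-u_x))$, where $V''$ lies between two positive constants;
- rotationally invariant networks under tension, with bond energy $V(|b+u_{x+b}-u_x|)$, where $V''(r)$ and $V'(r)/r$ lie between two positive constants.

We set $k_B=1$. Equilibrium is defined in a periodic box of side $L$, with a tether energy $\frac\varepsilon2\sum|u_x|^2$, by taking $L\to\infty$ and then $\varepsilon\to0$. Section III shows that these limits exist for displacement differences. We write $\int_q$ for the zone integral with measure $dq/(2\pi)^d$. The symbol $C$ denotes constants independent of $R$, $L$ and $\varepsilon$.

For a finitely supported $f$ with $\sum f_x=0$, define $\|f\|^2=\int_q|\hat f(q)|^2/|q|^2$. For a finitely supported symmetric kernel $M$ that annihilates constants, let $\|M\|$ be the corresponding Hilbert–Schmidt norm.

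In the box, $\langle u\rangle=0$ and the Hessian of the energy is at least $G_0^{-1}=\varepsilon+c\nabla^*\nabla$. The Brascamp–Lieb inequalities [14] then state that $\mathrm{Var}\,F\le T\langle\partial F\cdot G_0\,\partial F\rangle$, and that absolute moments of order $p\ge1$ of $f\cdot u$ are at most those of the Gaussian with covariance $TG_0$. In particular, $\mathrm{Var}(u\cdot Mu)\le4T^2\,\mathrm{Tr}[(MG_0)^2]$. By Fatou's lemma, the infinite crystal obeys

$$\langle|f\cdot u|^p\rangle^{1/p}\le C\sqrt p\,\|f\|,\qquad \mathrm{Var}(u\cdot Mu)\le C\|M\|^2 . \tag{5}$$

These bounds extend $f\cdot u$, and the centred form $u\cdot Mu-\langle u\cdot Mu\rangle$, to all $f$ and $M$ of finite norm. The original $f$ are dense: if $h$ is orthogonal to them, every Fourier coefficient of the integrable function $\hat h(q)(e^{iq\cdot b}-1)/|q|^2$ vanishes.

## III. Comparison with a harmonic crystal

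### A. The equilibrium state

We sample the Gibbs measure with the Langevin equation

$$du_x=-[\varepsilon u+\nabla^*U'(\nabla u)]_x\,dt+\sqrt{2T}\,dW_x , \tag{6}$$

where the $W_x$ are independent two-sided Brownian motions. We identify a stationary field with its value at the origin of space and time, which is a function of the noise. Translations act unitarily on square integrable functions of the noise, with spectral variables $(s,p)$ for frequency and wavevector. By ergodicity, functions of zero mean have no spectral weight at $(0,0)$.

For $\lambda>0$, or for $(q,\lambda)=(0,0)$, define an operator that vanishes on constants and acts on functions of zero mean as the multiplier

$$\Gamma_{q,\lambda}=\frac{\delta(p+q)\,\delta(p+q)^\dagger}{\lambda+is+\Lambda|\delta(p+q)|^2}. \tag{7}$$

Dominated convergence shows that $\Gamma_{q,\lambda}\to\Gamma_{0,0}$ strongly as $(q,\lambda)\to0$.

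Let $\Pi$ be the projector defined in the same way by $\delta\delta^\dagger/|\delta|^2$. Then $\Gamma=\Pi\Gamma\Pi$ and $\|\Gamma\|\le1/\Lambda$. For any random symmetric matrix with $A_0\le a\le\Lambda$, Eq. (4) gives $0\le\Pi(\Lambda-a)\Pi\le\Lambda-c$. Hence

$$\big\|[\Gamma(\Lambda-a)]^j\,\Gamma\big\|\le\Lambda^{-1}(1-c/\Lambda)^j . \tag{8}$$

Let $\zeta$ be the stationary Gaussian solution of (6) with $U'(\xi)$ replaced by $\Lambda\xi$. Its gradient converges in mean square as $\varepsilon\to0$. A stationary solution of (6) corresponds to a fixed point $\eta=\nabla u$ of

$$\eta=\nabla\zeta+\Gamma_{0,\varepsilon}[\Lambda\eta-U'(\eta)] . \tag{9}$$

We have $U'(\eta)-U'(\eta')=\tilde a(\eta-\eta')$, where $\tilde a$ is an average of $U''$. The right side of (9) is therefore a contraction on the range of $\Pi$, with constant $1-c/\Lambda$, for all $\varepsilon\ge0$. The fixed point exists, depends only on past noise, and converges in mean square as $\varepsilon\to0$.

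To connect this solution with the box, fix $\varepsilon>0$. Conjugating $\nabla^*a\nabla\ge0$ by a weight $e^{\pm\gamma|x|}$ changes it by $O(\gamma)$ in norm. For small $\gamma$, the operator $\varepsilon+\nabla^*a\nabla$ thus damps both weighted $\ell^2$ norms at rate at least $\varepsilon/2$.

Drive the stationary solution in the box with the same $W_x$, and continue it periodically. Its difference from $u$ obeys a linear equation with this damping and with noise only outside the box. Itô's formula and stationarity bound the weighted mean square difference by $(4dT/\varepsilon)\sum_{x\notin\mathrm{box}}e^{-2\gamma|x|}$, which tends to zero. So (9) gives the equilibrium state of Section II.

### B. The response function

Keep $\varepsilon>0$ and set $a=U''(\nabla u)$. Let $J(t,x;t',y)$ be the propagator of $\partial_t+\varepsilon+\nabla^*a\nabla$. The weighted estimate gives $|J|\le e^{-\varepsilon(t-t')/2-\gamma|x-y|}$. Define

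$$G(t,x)=\langle J(t,x;0,0)\rangle,\qquad \tilde G(q,z)=\int_0^\infty dt\sum_xe^{-zt-iq\cdot x}G(t,x),\quad z\ge0 .$$

For a constant symmetric $A\ge A_0$, let $\bar u$ solve (6) with $U'(\xi)=A\xi$ and with the *same noise* as $u$. This is an equilibrium harmonic crystal with dynamical matrix $\hat A(q)=\delta^\dagger A\delta$. Write its spectral decomposition as $\hat A=\sum_j\lambda_j\pi_j$.

In the box, a weak force $h$ changes $\langle u\rangle$ by $G*h$ to first order. A static force tilts the Gibbs measure, which gives $\langle u_xu_0^t\rangle=T\int_0^\infty G(t,x)\,dt$. A force of finite duration shifts $W$, so the Cameron–Martin formula shows that the covariance of $u$ with the noise is $\sqrt{2T}\,G$. Since $\bar u$ is linear in the noise, with kernel $\sqrt{2T}e^{-t(\hat A+\varepsilon)}$, the spectral densities are

$$S_{uu}(q)=T\tilde G(q,0),\qquad S_{u\bar u}(q)=2T\sum_j\tilde G(q,\lambda_j+\varepsilon)\,\pi_j . \tag{10}$$

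Both identities, written in real space, survive the limit $L\to\infty$. Indeed, $a$ converges boundedly in probability, the propagators converge through their Dyson series, and the exponential bound is uniform in $L$.

To evaluate $\tilde G$, apply the force $e^{zt+iq\cdot x}n$, with $n$ a constant vector. The linear response is $e^{zt+iq\cdot x}$ times a stationary field $\phi$, which satisfies

$$(z+\varepsilon+\partial_t+\nabla_q^*a\nabla_q)\phi=n,\qquad\langle\phi\rangle=\tilde G(q,z)\,n . \tag{11}$$

Here $\nabla_q$ is the multiplier $\delta(p+q)$. Pair (11) with $\phi$ and take the real part. Since $\partial_t$ is skew-adjoint, (4) gives $\mathrm{Re}\,n^\dagger\langle\phi\rangle\ge c|\delta(q)|^2|\langle\phi\rangle|^2$. Thus $\|\tilde G\|\le1/(c|\delta|^2)$.

Write $\nabla_q\phi=\delta(q)\langle\phi\rangle+\psi$. The fluctuating part of (11) gives $\psi=\Gamma(\Lambda-a)(\delta\langle\phi\rangle+\psi)$, with $\Gamma=\Gamma_{q,z+\varepsilon}$. We solve this by iteration and insert it into the mean of (11):

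$$\tilde G=[z+\varepsilon+\delta^\dagger K\delta]^{-1},\qquad K(q,z)=\Big\langle a\sum_{j\ge0}[\Gamma(\Lambda-a)]^j\Big\rangle . \tag{12}$$

The operator $\Gamma$ kills constants and produces functions of zero mean. In each term with $j\ge1$ we may therefore replace the first and last factors by $\pm(a-\langle a\rangle)$. Equation (8) then gives

$$\|K-\langle a\rangle\|\le v^2/c,\qquad v^2=\big\|\langle(a-\langle a\rangle)^2\rangle\big\| . \tag{13}$$

### C. Elastic constants

As $(q,z,\varepsilon)\to0$, both $\Gamma$ and multiplication by $a$ converge strongly. The series (12) converges uniformly by (8), so $K$ has a limit $A_T$.

Let $\mathcal F(\xi)$ be the free energy per site for the potential $U(\xi+\cdot)$, measured from $\xi=0$. In the box its gradient is $\langle U'(\xi+\nabla u)\rangle$. This converges, locally boundedly, to the same expression evaluated at the fixed point $\eta(\xi)$ of (9).

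A difference quotient $\psi$ of $\eta(\xi)$ at $\xi=0$, in the direction $\xi'$, solves $\psi=\Gamma_{0,0}(\Lambda-\tilde a)(\xi'+\psi)$, where $\tilde a\to a$ in probability. Comparison with (12) gives $\mathcal F''(0)=A_T$. The same argument works at every $\xi$ and shows that $\mathcal F''$ is continuous, so $A_T$ is symmetric.

In the box, the energy minus $\frac12\xi\cdot A_0\xi$ per site is jointly convex in $(\xi,u)$. Prékopa's theorem, that marginals of log-concave functions are log-concave [14], gives $A_T\ge A_0$.

Consequently $\delta^\dagger A_T\delta=\mathsf A(q)+O(|q|^3)$, where $\mathsf A(q)$ is quadratic in $q$ and positive definite for $q\ne0$. It is the acoustic tensor of the *isothermal* elastic constants: $n\cdot\mathsf A(q)n$ is the second derivative of the free energy along the homogeneous deformation $nq^t$.

### D. The error of the harmonic description

Let $r=u-\bar u$. Its spectral density is $S_{rr}=S_{uu}+T(\hat A+\varepsilon)^{-1}-S_{u\bar u}-S_{u\bar u}^\dagger$. By (10), this vanishes if $\tilde G$ is replaced by $(z+\varepsilon+\hat A)^{-1}$. The error in that replacement is

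$$(z+\varepsilon+\hat A)^{-1}\,\delta^\dagger(A-K)\,\delta\;\tilde G,$$

whose norm is at most $\|K-A\|/(c^2|\delta|^2)$. Therefore

$$\|S_{rr}(q)\|\le\frac{(4d+1)T}{c^2|\delta(q)|^2}\;\sup_{0\le z\le\varepsilon+\|A\||\delta|^2}\|K(q,z)-A\| . \tag{14}$$

We use this with two choices of $A$, each time letting $\varepsilon\to0$.

First take $A=\langle U''\rangle$. Equation (13) and the bound $\hat A\le\Lambda|\delta|^2$ give $\langle(f\cdot r)^2\rangle\le\Theta^2\langle(f\cdot\bar u)^2\rangle$ for all $f$, with $\Theta^2=(4d+1)\Lambda v^2/c^3$. Both $\mathsf D$ and the residuals in (1) are linear in $u$. So, **for every $\Omega$**,

$$\langle|\mathsf D-\bar{\mathsf D}|^2\rangle\le\Theta^2\langle|\bar{\mathsf D}|^2\rangle,\qquad \big\langle(\sqrt\chi-\sqrt{\bar\chi})^2\big\rangle\le\Theta^2\langle\bar\chi\rangle . \tag{15}$$

The pair $(\bar\chi,\bar{\mathsf D})$ has exactly the harmonic law of Refs. [3,4], with thermally averaged force constants. If $U''$ has Lipschitz constant $\ell$, then $v^2\le\ell^2\langle|\nabla u|^2\rangle\le d\ell^2T/c$. In that case $\Theta=O(\sqrt T)$.

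Next take $A=A_T$, a choice that we keep from now on. The supremum in (14) is bounded, and it tends to zero as $(q,\varepsilon)\to0$. Hence, **at every temperature**,

$$\langle(f\cdot r)^2\rangle\le\int_q\vartheta(|q|)\,\frac{|\hat f(q)|^2}{|q|^2}, \tag{16}$$

for a bounded function $\vartheta$ that tends to zero with its argument.

## IV. Single point distributions

Let $\mathcal H$ be the space of real vector distributions $g$ with finite $\|g\|^2=\int|\hat g(k)|^2|k|^{-2}dk/(2\pi)^d$. Put $X_R(g)=f\cdot u$, where $\hat f(q)=R^{d/2-1}\hat g(Rq)$ in the zone, and define $\bar X_R$ likewise from $\bar u$.

By (16) and dominated convergence, $X_R(g)-\bar X_R(g)\to0$ in $L^2$. By (5) it also tends to zero in $L^4$. The Gaussian field $\bar X_R$ converges in law to the continuum elastic field $X$ with covariance

$$\mathsf C(k)=T\,\mathsf A(k)^{-1}.$$

This convergence extends to centred quadratic forms with symmetric kernels in $\mathcal H\otimes\mathcal H$. For kernels of finite rank it follows from the $L^4$ convergence. Such kernels are dense, and (5) controls the approximation uniformly in $R$. Joint laws and covariances of linear and centred quadratic observables therefore converge whenever their rescaled kernels converge in norm. We now check this condition.

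Let $\mathbb B$ be the unit ball. On $L^2(\mathbb B;\mathbb R^d)$, let $\mathsf P$ remove the affine part of a field, and let $\mathsf Q$ give its best-fit gradient. For a $d\times d$ matrix $\kappa$, the field $\mathsf Q^t\kappa$ equals $\kappa y/\int_{\mathbb B}y_1^2$ on $\mathbb B$.

The kernel of $R^{d/2}\kappa\cdot\mathsf D$ is a Riemann sum for the Fourier transform of $\mathsf Q^t\kappa$. It is bounded by $C|k|$, and its $L^2$ norm is bounded by Plancherel's theorem. It therefore converges in $\mathcal H$. In every dimension, $R^{d/2}\mathsf D$ tends to the Gaussian matrix $\mathcal D=\mathsf QX$.

With $e_k(x)=e^{ik\cdot x/R}$, the kernel of $\chi^\circ/R^2$ is $M_R(k,k')=R^{-d}e_k^\dagger\mathsf P_Re_{k'}$. It converges pointwise to the kernel of $\mathsf P$. Taylor's theorem gives $|\mathsf P_Re_k|^2\le CR^d\min(1,|k|^4)$, so

$$|M_R|\le C|k|^2|k'|^2,\qquad\int|M_R(k,k')|^2\,dk'\le C\min(1,|k|^4).$$

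The first bound allows dominated convergence on bounded sets. By the second bound and symmetry, the region $\max(|k|,|k'|)>k_0$ contributes at most

$$C\int dk\,\frac{\min(1,|k|^4)}{|k|^2\max(|k|,k_0)^2} \tag{17}$$

to $\|M_R\|^2$. For $d\le3$ this vanishes as $k_0\to\infty$. Thus $M_R$ converges in norm, and $\mathsf{PCP}$ is Hilbert–Schmidt.

Let $\sigma_j$ be the eigenvalues of $\mathsf{PCP}$. We have shown that $(\chi^\circ-\langle\chi^\circ\rangle)/R^2$ tends to $Y=\sum_j\sigma_j(Z_j^2-1)$, where the $Z_j$ are the independent standard normal amplitudes of $\mathsf PX$. Write $\kappa\cdot\mathcal D$ as a linear combination of the $Z_j$ plus an independent Gaussian, and integrate mode by mode. **For $d\le3$ the joint limit law is**

$$\begin{aligned}\langle e^{i\nu Y+i\kappa\cdot\mathcal D}\rangle={}&\prod_j\frac{e^{-i\nu\sigma_j}}{\sqrt{1-2i\nu\sigma_j}}\\&\times\exp\!\Big[-\tfrac12\kappa\cdot\mathsf{QCQ}^t\kappa-i\nu\,\kappa\cdot\mathsf{QCP}(1-2i\nu\,\mathsf{PCP})^{-1}\mathsf{PCQ}^t\kappa\Big].\end{aligned} \tag{18}$$

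This has the structure of the harmonic formula of Ref. [3], with a regularised determinant. Anharmonicity enters only through the isothermal elastic constants. In particular,

$$\mathrm{Cov}\big(Y,(\kappa\cdot\mathcal D)^2\big)=2\int_{\mathbb B}|\mathsf{PCQ}^t\kappa|^2>0\qquad(\kappa\ne0). \tag{19}$$

The inequality is strict because $\mathsf{CQ}^t\kappa$ is the elastic displacement produced by a non-zero body force in $\mathbb B$. It cannot be affine there.

It remains to include the term $N|w|^2$ in (2). The variable $w$ has Fourier kernel $1-s_R(q)$, with $s_R=N^{-1}\sum_\Omega e^{-iq\cdot x}$. This satisfies $|1-s_R|\le C\min(1,R^2|q|^2)$ and $\int_q|s_R|^2=1/N$.

### A. The one dimensional chain

In $d=1$, the rescaled kernel of $w/\sqrt R$ converges in $\mathcal H$ by the bound just given. Also $\langle\chi^\circ\rangle/R^2\to\mathrm{Tr}\,\mathsf{PCP}$, by (16) and dominated convergence. The field $X$ is a Brownian motion with variance $\sigma^2=Tk^2/\mathsf A(k)$ per unit length.

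Its even and odd parts give independent standard Brownian motions $E$ and $O$ on $[0,1]$. With $I=\int_0^1yO\,dy$, we have jointly

$$\hat\chi=\frac{\chi}{\sigma^2R^2}\to\int_0^1(E^2+O^2)\,dy-3I^2,\qquad \hat D=\frac{\sqrt R\,\mathsf D}\sigma\to\frac{3I}{\sqrt2}.$$

The weight $\exp(-\frac12\nu^2\int O^2)$ has mean $(\cosh\nu)^{-1/2}$, as does the one for $E$. Under this weight, $I$ is Gaussian with variance $\int_0^1y\,(\nu^2-\partial_y^2)^{-1}y\,dy$, with a Dirichlet condition at 0 and a Neumann condition at 1. This variance equals $(1-\rho)/(3\nu^2)$, where $\rho=3(\nu-\tanh\nu)/\nu^3$. Integrating over $I$ gives

$$\big\langle e^{-\nu^2\hat\chi/2+i\kappa\hat D}\big\rangle\to\frac1{\sqrt\rho\,\cosh\nu}\exp\Big[-\frac{3\kappa^2(1-\rho)}{4\nu^2\rho}\Big]. \tag{20}$$

In the limit, $\langle\hat\chi\rangle=\langle\hat D^2\rangle=3/5$ and $\mathrm{Cov}(\hat\chi,\hat D^2)=1/175$. Non-affinity and strain remain coupled.

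### B. Two dimensions and the triangular net

For the harmonic field $\bar u$, the quantities $\langle\bar w\bar w^t\rangle$ and $\langle\bar\chi^\circ\rangle/N$ are zone integrals of $T\hat A^{-1}$ and of its trace. The respective weights are

$$|1-s_R|^2\qquad\text{and}\qquad 1-N^{-1}\sum_{j=0}^2|\hat p_j(q)|^2,$$

where the $p_j$ are orthonormal affine functions on $\Omega$.

Either weight may be replaced by the indicator of $|q|>1/R$ at a cost $O(1)$. For $|q|<1/R$, both are $O(R^4|q|^4)$. For $|q|>1/R$, use $\int_q|s_R|^2=1/N$ with the Cauchy–Schwarz inequality, and $\int_q|\hat p_j|^2=1$. By (16), the corresponding mean squares for $r$ are $o(\ln R)$. Thus

$$\frac{\langle ww^t\rangle}{\ln R}\to\mathsf B,\qquad\frac{\langle\chi^\circ\rangle}{N\ln R}\to\mathrm{Tr}\,\mathsf B,\qquad \mathsf B=\frac T{4\pi^2}\int_0^{2\pi}\mathsf A(\cos\theta,\sin\theta)^{-1}\,d\theta . \tag{21}$$

Moreover, $(w-\bar w)/\sqrt{\ln R}\to0$ in $L^4$, so $w/\sqrt{\ln R}$ tends to a centred Gaussian vector $Z$ with covariance $\mathsf B$. The covariance of $\bar w/\sqrt{\ln R}$ with $\bar X_R(g)$ is $O((\ln R)^{-1/2})$ when $\hat g$ is bounded and compactly supported. By density, it vanishes in the limit for all $g$. Hence $Z$ is independent of $X$.

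Finally, $\mathrm{Var}\,\chi^\circ=O(R^4)=O(N^2)$. We conclude that

$$\frac\chi{N\ln R}\to\mathrm{Tr}\,\mathsf B+|Z|^2,\qquad\text{independently of }(Y,\mathcal D), \tag{22}$$

with convergence of the first two moments.

If the crystal has a threefold or fourfold axis, $\mathsf B$ is a multiple of the identity and $|Z|^2$ is exponential. The limiting density of $x=\chi/\langle\chi\rangle$ then has no parameters:

$$P(x)=2e^{1-2x}\quad(x>\tfrac12),\qquad P(x)=0\quad(x<\tfrac12). \tag{23}$$

So $\chi$ is not self-averaging, and its relative standard deviation tends to $1/2$. The gap is consistent with the offset of $P(\chi)$ reported in Ref. [2].

With full hexagonal symmetry, $\mathsf A(k)=\mu_\perp(k^2\mathsf I-kk^t)+\mu_\parallel kk^t$, and

$$\langle\chi\rangle\sim\frac T\pi\big(\mu_\perp^{-1}+\mu_\parallel^{-1}\big)N\ln R .$$

This fixes the coefficient of the logarithm noted in Ref. [3].

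For the dilation $e_v=\mathrm{Tr}\,\mathcal D$, the force $\mathsf Q^t\kappa=4y/\pi$ is longitudinal. Solving Poisson's equation gives $\mathsf{CQ}^t\kappa=Ty(2-|y|^2)/(2\pi\mu_\parallel)$ in the disc. Since $\int_{\mathbb B}|\mathsf P(y|y|^2)|^2=\pi/36$,

$$\langle e_v^2\rangle=\frac{4T}{3\pi\mu_\parallel},\qquad \mathrm{Cov}(Y,e_v^2)=\frac{T^2}{72\pi\mu_\parallel^2}. \tag{24}$$

The rotation $\mathcal D_{12}-\mathcal D_{21}$ obeys the same formulas with $\mu_\perp$. For the nearest neighbour shell, Ref. [3] found that neither mode couples to non-affinity. That decoupling is lost at large $R$.

### C. Three and more dimensions

For $d\ge3$, a force on a single site has finite norm, so $u_x$ is itself a stationary field with all moments finite. Equation (5) gives $u_\Omega\to0$ and $R\,\mathsf D\to0$ in $L^4$. The mean ergodic theorem gives $N^{-1}\sum_\Omega|u_x|^2\to\langle|u_0|^2\rangle$. Inserting these limits into (2),

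$$\frac\chi N\to\langle|u_0|^2\rangle+|u_0|^2\qquad\text{in mean square.} \tag{25}$$

This limit is independent of $X$. To see why, note that $\bar X_R(g)$ is a Wiener integral whose kernel has bounded norm and concentrates at $q=0$. The kernel therefore tends weakly to zero. So $\bar X_R(g)$ becomes independent of every fixed finite family of Wiener integrals, and functions of such families approximate $u_0$ in mean square.

Thus $\chi$ decouples from $\mathsf D$ here too. Its limit is set by the single particle distribution, not by the elastic constants alone.

The same decomposition explains the $d$ dominant non-affine modes and the growing spectral gap found numerically for Bravais lattices in Ref. [4]. The uniform patterns of the residuals in (1) have covariance $N\langle ww^t\rangle$. By (5), every normalised pattern orthogonal to them has variance $O(R^2)$.

## V. Two point correlation functions

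Consider two regions centred at $0$ and $x$, with $x/R\to y$. Translation multiplies the kernels of Section IV by phases, so they still converge in norm. Let $\mathsf C(y)$ be the real space form of $\mathsf C(k)$, and let $\mathsf C_y$ have kernel $\mathsf C(z-z'-y)$ for $z,z'\in\mathbb B$. For $d\le3$, Wick's theorem applied to $X$ gives

$$R^d\langle\mathsf D(0)\otimes\mathsf D(x)\rangle\to\mathsf{QC}_y\mathsf Q^t,\qquad R^{-4}\,\mathrm{Cov}\big(\chi^\circ(0),\chi^\circ(x)\big)\to\Psi(y)=2\|\mathsf{PC}_y\mathsf P\|_{\rm HS}^2 . \tag{26}$$

In $d=1$, $\mathsf C(y)$ is linear away from the origin, and $\Psi$ vanishes for $|y|>2$.

For $d=2,3$ and large $|y|$, expand the kernel in $z$ and $z'$. The projectors remove all terms of degree less than two in either variable. The first survivor is $\frac14(z\cdot\nabla)^2(z'\cdot\nabla)^2\mathsf C(y)$, which is homogeneous of degree $-d-2$ in $y$. Hence

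$$\Psi(y)=\frac{\Psi_\infty(\hat y)}{|y|^{2d+4}}\,\big[1+O(|y|^{-1})\big],\qquad\Psi_\infty(\hat y)>0 . \tag{27}$$

For positivity, note that the projected quadratic monomials are linearly independent. So $\Psi_\infty(\hat y)$ could vanish only if all fourth derivatives of $\mathsf C$ vanished at $\hat y$. In $d=2$, $\mathsf C(y)$ is $-\mathsf B\ln|y|$ plus a function of direction, and the fourth radial derivative is $6\mathsf B$. In $d=3$ that derivative is $24\,\mathsf C(\hat y)$. This is positive definite by the standard formula $\mathsf C(\hat y)=(T/8\pi^2)\oint\mathsf A(n)^{-1}d\theta$, taken over unit vectors $n\perp\hat y$ [15].

### A. The triangular net

Up to a constant, $\mathsf C(y)=-b_+\ln|y|\,\mathsf I+b_-\hat y\hat y^t$, with $b_\pm=T(\mu_\perp^{-1}\pm\mu_\parallel^{-1})/4\pi$. In complex coordinates, the three quadratic Taylor terms are orthogonal on the disc after projection, each with weight $\pi/12$. The leading term of $\Psi$ is therefore

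$$2\Big(\frac\pi{12}\Big)^2\sum_{j,l=0}^2\big|\partial^{\,j+l}\bar\partial^{\,4-j-l}\mathsf C\big|^2 .$$

The logarithm contributes $36b_+^2/|y|^8$ to the sum, and the angular part contributes $324b_-^2/|y|^8$. Thus

$$\Psi(y)\sim\frac{T^2}{32\,|y|^8}\Big[(\mu_\perp^{-1}+\mu_\parallel^{-1})^2+9(\mu_\perp^{-1}-\mu_\parallel^{-1})^2\Big]. \tag{28}$$

The full $\chi$ has a different correlation in any two dimensional crystal. For $1\le|x|\le R$, the calculation leading to (21) acquires a factor $e^{iq\cdot x}$. The range $1/R<|q|<1/|x|$ gives $\mathsf B\ln(R/|x|)+O(1)$. Larger wavevectors give $O(1)$, after a smooth cutoff and one integration by parts.

For $\ln|x|/\ln R\to\alpha\in[0,1]$, the two limiting vectors $Z$ therefore have cross covariance $(1-\alpha)\mathsf B$. The correlation coefficient satisfies

$$\mathrm{Corr}\big(\chi(0),\chi(x)\big)\to(1-\alpha)^2 . \tag{29}$$

### B. Small regions in a harmonic crystal

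In a harmonic crystal the power in (27) already holds for fixed $\Omega$. The residual at site $z$ in (1) has symbol $-\frac12(q\cdot z)^2+O(|q|^3)$. The cross spectrum of the residuals at $z$ and $z'$ is smooth away from $q=0$, and equals $\frac14(q\cdot z)^2(q\cdot z')^2\mathsf C(q)$ plus a remainder whose $m$th derivatives are $O(|q|^{3-m})$.

On dyadic shells, integration by parts shows that the remainder contributes $O(|x|^{-d-3})$ in real space. Wick's theorem then gives

$$\mathrm{Cov}\big(\chi(0),\chi(x)\big)=\tfrac18\sum_{z,z'\in\Omega}\big|(z\cdot\nabla)^2(z'\cdot\nabla)^2\mathsf C(x)\big|^2+O(|x|^{-2d-5}).$$

In $d=2,3$ the leading term is positive whenever the matrices $zz^t$ span all symmetric matrices. This holds for the hexagonal shell of Ref. [3]. The decay described there as exponential is therefore asymptotically $|x|^{-8}$.

## VI. Response to stress and to the non-affine field

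A stress applied to $\Omega$ weights configurations by $\exp(\Sigma\cdot R^{d/2}\mathsf D)$. By (5), this weight is bounded in every $L^p$, so the limits above can be taken under it. It shifts $X$ by $\mathsf{CQ}^t\Sigma$. For $d\le3$ and every fixed $\Sigma$,

$$R^{d/2}\langle\mathsf D\rangle_\Sigma\to\mathsf{QCQ}^t\Sigma,\qquad\frac{\langle\chi^\circ\rangle_\Sigma-\langle\chi^\circ\rangle}{R^2}\to\int_{\mathbb B}|\mathsf{PCQ}^t\Sigma|^2 . \tag{30}$$

By (19), every non-zero stress increases the collective non-affinity.

A uniform non-affine field [3,5] adds $-h\sum_x\chi_0(x)$ to $H$, where $\chi_0$ is defined on a fixed small neighbourhood. This term is quadratic in $\nabla u$, after enlarging the set of bonds if necessary. It shifts $U''$ and $A_0$ by the same constant matrix. All our results therefore hold in the field for as long as the shifted harmonic crystal $A_0$ is stable.

The field affects (18), (20) and (22) only through the elastic constants, and it leaves (23) unchanged. In a harmonic crystal it changes the dynamical matrix by $O(|q|^4)$. All of these limit laws are then independent of $h$ at every field below the instability.

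## VII. Summary and conclusions

We have obtained the large scale statistics of non-affinity and strain for convex anharmonic crystals at any temperature. The collective part of $\chi$ has a non-Gaussian law fixed by the elastic constants, and it stays coupled to the strain for $d\le3$. For $d\ge2$, the fluctuations of $\chi$ itself are dominated by the motion of the central particle relative to its surroundings. This motion makes $\chi$ asymptotically independent of the strain and prevents it from self-averaging.

The results have definite limits. Condition (4) excludes Lennard-Jones interactions, potentials with unbounded curvature, and dislocations, and we have treated only Bravais lattices. For finite $\Omega$ we have an error bound, not an exact anharmonic law. We have not proved a rate of convergence in $R$, and the logarithmic normalisation suggests that the approach to (23) is slow. Extending these laws to non-convex crystals at low temperature, perhaps with the methods of Ref. [9], remains open.
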